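# Approximating Constraint Satisfaction on Expanders in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to use weak regularity to solve a sparse constraint satisfaction problem without reading it. Consider an arbitrary 2-CSP with alphabet size $q$ on a regular $n$-vertex graph, given through adjacency-list queries. Write the permitted additive error as $\varepsilon=30q\lambda^x$. We prove the following:

- If the second eigenvalue of the graph is at most $\lambda$ and $x<1/2$, the optimum can be estimated in time $n^{1/2+x+o(1)}$. For $x\le 1/4$, the exponent improves to $\frac12+\frac{x}{2-4x}$.
- If a constant number of eigenvalues exceed $\lambda$ and $x<1/8$, the optimum can be estimated in time $n^{1/2+4x+o(1)}$.
- For small $\lambda$, error $\sqrt\lambda/9$ requires $n^{1-o(1)}$ queries, even for Boolean constraints on expanders.

Thus, for a fixed alphabet, the best error achievable on expanders in time $n^{1-\Omega(1)}$ is $\Theta(\sqrt\lambda)$. The algorithms also give local access to a near-optimal assignment. They use collisions of random walks to attach a constant number of features to each variable, and then learn an assignment from a constant number of constraints.

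## 1 Introduction

Expansion of the constraint graph is one of the most general reasons known for a constraint satisfaction problem to be easy. It yields good approximations for unique games [AKK+08], and in fact for arbitrary binary constraints [BRS11]. In this respect, sparse expanding instances behave much like dense ones.

Dense instances have a further property: their optimum can be estimated from a tiny part of the input [GGR98, FK99, AFKK03]. The reason is that a small random set of variables induces a representative subinstance. In a bounded-degree expander such a set induces no constraints at all, and much less is known about sublinear algorithms.

An instance $\mathcal I$ of a 2-CSP consists of a graph $G=([n],E)$ and a predicate $P_{uv}:[q]^2\to\{0,1\}$ on each edge. Its value is
$$\mathrm{val}(\mathcal I):=\max_{f:[n]\to[q]}\ \mathop{\mathbb E}_{uv\in E}P_{uv}(f(u),f(v)).$$
A query $(u,i)$ returns the $i$-th neighbor $v$ of $u$, together with $P_{uv}$. We ask how accurately the value can be estimated in sublinear time when $G$ expands.

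**Algorithms that read the input.** Barak, Raghavendra and Steurer [BRS11] gave additive approximations for all 2-CSPs on graphs of bounded *threshold rank*, that is, graphs with few large eigenvalues. Guruswami and Sinop [GS11] and Oveis Gharan and Trevisan [OGT15] obtained related results for partitioning problems. Anderson, Hopkins, Rajaraman and Steurer [AHRS25] recently brought the running time for 2-CSPs down to near-linear.

**Sublinear algorithms.** Goldreich and Ron [GR99] showed that bipartiteness of bounded-degree graphs can be tested with $\widetilde O(\sqrt n)$ queries, whereas 3-colorability requires $\Omega(n)$ queries [BOT02]. Peng and Yoshida [PY23] set the goal of characterizing the problems that can be solved in sublinear time on expanders. They gave algorithms that recognize *almost satisfiable* instances of Max-Cut and unique games. They also showed that 3-colorability still requires $\Omega(n)$ queries on graphs of constant conductance.

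These results leave open whether stronger expansion helps for general constraints, or for instances that are far from satisfiable. We answer both questions, and determine up to a constant factor how much expansion is needed.

### 1.1 Our results

All input graphs are simple and $d$-regular, and $d$ may grow with $n$. We call $G$ a *$(k,\lambda)$-graph* if its normalized adjacency matrix has at most $k$ eigenvalues larger than $\lambda$, and a *$\lambda$-expander* if $k=1$. Negative eigenvalues are unrestricted, which matters for cut and coloring problems. The parameters $q,k\in\mathbb N$ and $\lambda,\varepsilon\in(0,1)$ are fixed, and we define $x>0$ by
$$\varepsilon=30q\,\lambda^x .$$

We say that an algorithm *$\varepsilon$-solves* $\mathcal I$ in time $T$ if it runs in time $T$ and, with probability at least $2/3$, outputs both of the following:

- a number within $\varepsilon$ of $\mathrm{val}(\mathcal I)$;
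- a randomized procedure that labels any given vertex in time $T$. When run independently at all vertices, it satisfies at least a $\mathrm{val}(\mathcal I)-\varepsilon$ fraction of the constraints in expectation.

#### 1.1.1 Expanders

Our main result is a sublinear-time algorithm for every error above $30q\sqrt\lambda$.

**Theorem 1.1.** *If $x<1/2$, every 2-CSP on a $\lambda$-expander can be $\varepsilon$-solved in time $n^{\alpha+o(1)}$, where*
$$\alpha=\frac12+\min\Big\{x,\ \frac{x}{2-4x}\Big\}<1 .$$

To our knowledge, no sublinear bound on the number of queries was known for general 2-CSPs on bounded-degree expanders. The theorem also applies to constraints whose satisfiability cannot be tested with $o(n)$ queries on general graphs. Taking every predicate to be "not equal" gives the following.

**Corollary 1.2.** *On $\lambda$-expanders with $\lambda<(\varepsilon/30q)^2$, the fraction of edges that must be deleted to obtain a $q$-colorable graph can be estimated within $\varepsilon$ in time $n^{1-\Omega(1)}$. The exponent tends to $1/2$ as $\lambda\to0$.*

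#### 1.1.2 Graphs of bounded threshold rank

With a larger exponent, the method extends to graphs with several large eigenvalues. We assume no gap in the spectrum, and no decomposition into well-separated clusters.

**Theorem 1.3.** *If $x<1/8$, every 2-CSP on a $(k,\lambda)$-graph can be $\varepsilon$-solved in time $n^{1/2+4x+o(1)}$.*

#### 1.1.3 The threshold for sublinear time

We complement the algorithms with a lower bound, which holds against adaptive algorithms with unlimited computation.

**Theorem 1.4.** *Let $\lambda\le\varepsilon<1/6$ and $y=\log(1/6\varepsilon)/\log(2/\lambda)$. For every $\alpha<\min\{1,\frac12+\frac{y}{2-2y}\}$, no algorithm making $n^{\alpha}$ queries estimates the value of Boolean 2-CSPs on $\lambda$-expanders of degree $\lceil4/\lambda^2\rceil$ within $\varepsilon$, with probability $2/3$.*

**Corollary 1.5.** *Let $\lambda\le1/72$. On $\lambda$-expanders, estimating the value of a Boolean 2-CSP within $\varepsilon$ takes time $n^{1-\Omega(1)}$ if $\varepsilon>60\sqrt\lambda$, and requires $n^{1-o(1)}$ queries if $\varepsilon\le\sqrt\lambda/9$.*

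The second half follows by taking $\varepsilon=\sqrt{\lambda/72}$ in Theorem 1.4, which gives $y=1/2$. The two bounds also agree for very good expanders. As $\lambda\to0$ with $\varepsilon$ fixed, the optimal exponent for Boolean constraints is
$$\frac12+\frac{\log(1/\varepsilon)\pm O(1)}{2\log(1/\lambda)},$$
where the $O(1)$ is an absolute constant.

### 1.2 Technical overview

The value of an assignment is a quadratic form in a matrix $B$ indexed by pairs (vertex, label). Only a constant number of eigenvalues of $B$ exceed $3\sqrt\lambda$ in absolute value. Up to a small error, the value of an assignment therefore depends only on its correlations with a few eigenvectors. Algorithms that read the input compute these vectors and enumerate the correlations.

**Random walks.** Collisions between random walks estimate the entries of $B^{2j}$ for $j=O(\log n)$. Taking this power keeps the important eigenvectors, but it distorts their scale: eigenvalues $1$ and $\varepsilon$ become polynomially far apart in $n$. We do not try to undo the distortion. Instead, we only ask that the important eigenvectors be close to the *linear span* of a few functions that we can evaluate. We call these functions features.

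**Learning from features.** A weak regularity argument shows that some near-optimal assignment has a simple description. Each vertex picks one of a few linear functions of the features at random, and takes the label that maximizes it. Such rules form a class of bounded VC dimension, however badly the features are conditioned. Hence a constant number of sampled constraints identifies a good rule.

**Constructing the features.** Each feature counts collisions with walks started at a random *anchor*. On an expander the important eigenvectors are spread out, so constantly many anchors suffice, provided that each feature is accurate. This gives the exponent $\frac12+\frac x{2-4x}$. Near the threshold, accurate features are too expensive. There we use polynomially many noisy features, and compress them by power iteration. On graphs of bounded threshold rank the eigenvectors may be localized, and we show that whatever the anchors miss is negligible in $\ell_1$.

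**The lower bound.** We compare random parity constraints with noisy planted ones on a random regular graph. The likelihood ratio is a signed sum over the even subgraphs seen by the algorithm. Its terms need not be orthogonal, because earlier signs influence later queries. Applying hypercontractivity one query at a time bounds it by a weighted count of cycles. We then show that this count tends to zero.

**Remarks.**

- We determine the threshold and the first-order behavior of the exponent, but not the exponent everywhere. For $\varepsilon=\lambda^{1/4}$ and $\lambda\to0$, our bounds place it between $2/3$ and $3/4$.
- We have not optimized the dependence on $q$, and the lower bound does not address it.

### 1.3 Related work

Collision counting goes back to Goldreich and Ron [GR00]. Chiplunkar, Kapralov, Khanna, Mousavifar and Peres [CKK+18] used Gram matrices of walks from random vertices to test clusterability. Gluch et al. [GKL+21] used them to access the spectral embedding of a clusterable graph. These tools underlie the unique games algorithms of [PY23], and they concern eigenvalues close to $1$. On general graphs, Yoshida [Yos26a] gave tolerant testers for bipartiteness and unique games. Fei [Fei25] and Yoshida [Yos26b] showed that satisfiability of bounded-degree instances is testable with sublinearly many queries exactly for templates of bounded width.

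Several of our ingredients are known. Searching the top eigenspace of the label-extended matrix is the subspace enumeration method [Kol11, ABS15]. Lemma 2.2 is a form of the threshold rank comparisons of [BHSV25, AHRS25], which we reprove for completeness. Definition 3.1 is a variant of the regular function families of Srivastava and Tulsiani [ST25], and Lemma 3.2 uses the iteration familiar from weak regularity lemmas [FK99, TTV09]. We also use maximum-volume bases [GT01] and randomized subspace iteration [HMT11].

The hard distribution is the Noisy Parities problem of [CKK+18], who proved a lower bound of $n^{1/2+\Omega(\eta)}$ at noise rate $\eta$; see also [Yos11]. Cycles are known to govern likelihood ratios in such models when the whole graph is visible [MNS15]. The effect of noise on birthday-type bounds is also the subject of a recent preprint [WX26]. We include a self-contained lower bound to show that our algorithms reach the correct threshold, and claim no priority for Proposition 5.1 as a statement about the random model.

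## 2 Preliminaries

Logarithms are natural, and $\|\cdot\|$ denotes the Euclidean or operator norm. In Sections 2–4, hidden constants depend on $q,k,\lambda,\varepsilon$, but not on $d$. In these sections we assume $x<1/2$, and set
$$N=nq,\qquad \tau=\frac{\varepsilon}{10q}=3\lambda^x,\qquad \sigma=3\sqrt\lambda<\tau,\qquad r=\Big\lceil \frac{k^2}{\lambda^2}\Big\rceil,\qquad t_0=\frac{\log N}{\log(1/\lambda)} .$$

### 2.1 The label-extended matrix

Let $A$ be the normalized adjacency matrix of a $(k,\lambda)$-graph $G$, and let $\Omega=[n]\times[q]$. With the convention $P_{vu}(b,a)=P_{uv}(a,b)$, define the symmetric matrices
$$\widehat A\big((u,a),(v,b)\big)=\frac{A(u,v)}q,\qquad B\big((u,a),(v,b)\big)=\frac{A(u,v)}q\,P_{uv}(a,b).$$
The matrix $\widehat A$ is doubly stochastic and has the same nonzero eigenvalues as $A$. Since $0\le B\le\widehat A$ entrywise, $B$ is a contraction in both $\ell_1$ and $\ell_2$.

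A *fractional assignment* is a vector $F\in\mathbb R^\Omega$ in which each $F(u,\cdot)$ is a probability distribution. Drawing labels independently from $F$ satisfies an expected fraction $\mathrm{val}(F):=\frac qnF^{\mathsf T}BF$ of the constraints. In particular, $\mathrm{val}(F)\le\mathrm{val}(\mathcal I)$.

**Lemma 2.1.** *For even $p\ge2$, we have $\operatorname{tr}B^p\le2k+2N\lambda^{p-1}$. If $k=1$, then also $B^p(\omega,\omega)\le2/N+2\lambda^{p-1}$ for all $\omega\in\Omega$.*

*Proof.* It suffices to bound $\widehat A^p$. Let $\mu$ be either the counting measure on the eigenvalues of $\widehat A$, or its spectral measure at $\omega$. The diagonal of $\widehat A^{p-1}$ is nonnegative, so $\int t^{p-1}d\mu\ge0$. Hence
$$\int t^p\,d\mu\le\int|t|^{p-1}d\mu\le2\int_{t>0}t^{p-1}d\mu\le2\mu((\lambda,1])+2\lambda^{p-1}\mu(\mathbb R).$$
For $k=1$, the only eigenvector with eigenvalue above $\lambda$ is constant. The spectral measure at $\omega$ therefore gives $(\lambda,1]$ mass $1/N$. ∎

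Let $U_\sigma\supseteq U_\tau$ be the spans of the eigenvectors of $B$ whose eigenvalues exceed $\sigma$ and $\tau$, respectively, in absolute value. Let $\Pi$ and $\Pi_\tau$ be the orthogonal projections onto them.

**Lemma 2.2.** $\dim U_\sigma\le r$.

*Proof.* Let $\psi_1,\dots,\psi_D\in U_\sigma$ be orthonormal eigenvectors whose eigenvalues have the same sign. Put $z_\omega=D^{-1/2}(\psi_i(\omega))_{i\le D}$, so that $\sum_\omega\|z_\omega\|^2=1$ and $\sum_\omega z_\omega z_\omega^{\mathsf T}=I/D$. Put $Z_\omega=z_\omega z_\omega^{\mathsf T}/\|z_\omega\|$, with $Z_\omega=0$ if $z_\omega=0$. We have $\sum\widehat A(\omega,\omega')\|z_\omega\|\|z_{\omega'}\|\le1$, so Cauchy–Schwarz gives
$$\sigma^2\le\Big(\sum_{\omega,\omega'}\widehat A(\omega,\omega')\,|\langle z_\omega,z_{\omega'}\rangle|\Big)^2\le\sum_{\omega,\omega'}\widehat A(\omega,\omega')\langle Z_\omega,Z_{\omega'}\rangle\le\lambda+\sum_\chi\Big\|\sum_\omega\chi(\omega)Z_\omega\Big\|_F^2 .$$
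Here $\chi$ ranges over the at most $k$ orthonormal eigenvectors of $\widehat A$ with eigenvalue above $\lambda$.

Each matrix $\sum_\omega\chi(\omega)Z_\omega$ has trace norm at most $\sum_\omega|\chi(\omega)|\|z_\omega\|\le1$. Its operator norm is at most $\max_{\|v\|=1}\sum_\omega|\chi(\omega)||\langle z_\omega,v\rangle|\le D^{-1/2}$. Thus $9\lambda\le\lambda+k/\sqrt D$, and $D\le k^2/(64\lambda^2)$. Adding the bounds for the two signs proves the lemma. ∎

### 2.2 Probabilistic tools

The matrix Freedman inequality [Tro11, Theorem 1.2] concerns a martingale of symmetric $D\times D$ matrices started at $0$. If its differences have norm at most $b$, and its predictable quadratic variation has norm at most $v$, then its norm exceeds $a$ with probability at most $2D\exp\big(-\frac{a^2/2}{v+ba/3}\big)$. Taking $v=b\mu$ gives the form we need.

**Fact 2.3.** *Let $(G_t)$ be a finite adapted sequence of positive semidefinite matrices of dimension $O(n)$. Suppose that always $\|G_t\|\le b$ and $\|\sum_t\mathbb E_{t-1}G_t\|\le\mu$. Then with probability $1-o(1)$,*
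$$\Big\|\sum_t(G_t-\mathbb E_{t-1}G_t)\Big\|\le\mu/10+42\,b\log n .$$

**Fact 2.4** ([VC71])**.** *Suppose that a class of $\{0,1\}$-valued functions has at most $J\ge2$ distinct restrictions to any $2M$ points. Given $M$ independent samples from a distribution, with probability at least $0.99$, every function in the class has empirical mean within $O(\sqrt{(\log J)/M})$ of its true mean.*

**Lemma 2.5.** *Let $V\subseteq\mathbb R^K$ have dimension at most $r$. Let $r'=1200r^2$, and let $R\in\{\pm1\}^{K\times r'}$ be uniform. With probability at least $0.99$, every $v\in V$ is the orthogonal projection onto $V$ of $Rc$, for some $c$ with $\|c\|\le\|v\|$.*

*Proof.* Let the columns of $O$ be an orthonormal basis of $V$. For a column $g$ of $R$, the matrix $O^{\mathsf T}gg^{\mathsf T}O$ has mean $I$, and its entries have variance at most $3$. So $\mathbb E\|O^{\mathsf T}RR^{\mathsf T}O/r'-I\|_F^2\le1/400$. With probability at least $0.99$ this norm is at most $1/2$, and then $O^{\mathsf T}RR^{\mathsf T}O\succeq I$. ∎

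## 3 Regularity via Feature Maps

A *feature map* of dimension $K$ is a randomized procedure that takes $\omega\in\Omega$ and outputs $\varphi(\omega)\in\mathbb R^K$, using fresh coins in each call. For a randomized function $f$ on $\Omega$, we write
$$\|f\|_1=\sum_\omega\mathbb E|f(\omega)|,\qquad \|f\|^2=\sum_\omega\mathbb E f(\omega)^2 .$$
As for vectors, $\|f\|_1\le\sqrt N\|f\|$.

**Definition 3.1.** A feature map $\varphi$ is *regular* if for every unit vector $w\in U_\tau$, there is $c\in\mathbb R^K$ with $\|w-\langle c,\varphi\rangle\|_1\le\tau\sqrt n$.

There is no restriction on the size of $c$, and the algorithm need not know it. Fix an orthonormal eigenbasis of $U_\tau$, and call its members *targets*. There are at most $r$ targets. Hence, for large $n$, a map is regular as soon as every target is within $\ell_1$ distance $o(\sqrt N)$ of some $\langle c,\varphi\rangle$.

### 3.1 Near-optimal rules

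Let $T=\lceil2/\tau^2\rceil$. A *rule* is a tuple $C=(c_1,\dots,c_T)$ of vectors in $\mathbb R^K$. To label a vertex $u$, it evaluates $\varphi(u,a)$ for all $a$, and picks $t\in[T]$ uniformly. It then outputs the least $a$ maximizing $\langle c_t,\varphi(u,a)\rangle$. Let $F_C$ be the resulting fractional assignment.

**Lemma 3.2.** *If $\varphi$ is regular, some rule $C$ has $\mathrm{val}(F_C)\ge\mathrm{val}(\mathcal I)-\varepsilon/2$.*

*Proof.* Let $F^*$ be the indicator vector of an optimal assignment $f^*$. Let $F_c$ be the fractional assignment obtained by always using the vector $c$. Given a unit vector $w\in U_\tau$, choose $c$ as in Definition 3.1. Whenever $c$ selects the label $a$ at $u$, we have
$$w(u,f^*(u))-w(u,a)\le\sum_b|w(u,b)-\langle c,\varphi(u,b)\rangle| .$$
Taking expectations and summing over $u$ gives $\langle w,F^*-F_c\rangle\le\tau\sqrt n$.

Let $D_t=\Pi_\tau\sum_{i\le t}(F^*-F_{c_i})$. Choose $c_{t+1}$ as above for $w=D_t/\|D_t\|$, or arbitrarily if $D_t=0$. Any two fractional assignments are at squared distance at most $2n$, so
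$$\|D_{t+1}\|^2\le\|D_t\|^2+2\tau\sqrt n\,\|D_t\|+2n .$$
By induction, $\|D_t\|\le(\tau t+\sqrt{2t})\sqrt n$. Therefore $\|\Pi_\tau(F^*-F_C)\|=\|D_T\|/T\le2\tau\sqrt n$, and $\|B(F^*-F_C)\|^2\le4\tau^2n+2\tau^2n$. Finally,
$$\mathrm{val}(F^*)-\mathrm{val}(F_C)=\frac qn\big\langle F^*+F_C,\ B(F^*-F_C)\big\rangle\le2\sqrt6\,q\tau\le\varepsilon/2 .\qquad∎$$

### 3.2 The algorithm

> **Algorithm 3.3** (Learning a rule).
>
> **Input:** query access to $\mathcal I$, and a feature map $\varphi$ of constant dimension $K$.
>
> **Output:** an estimate of $\mathrm{val}(\mathcal I)$, and a rule.
>
> - Sample $M$ independent uniform edges, where $M$ is a sufficiently large constant.
> - For each endpoint $u$ of each sampled edge, draw an index $t\in[T]$ and evaluate $\varphi(u,a)$ for all $a\in[q]$.
> - Find a rule that, with these indices and features, satisfies the largest fraction of the sampled constraints. Return this fraction and the rule.

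All our features will be rational numbers with $(\log n)^{O(1)}$ bits.

**Theorem 3.4.** *If $\varphi$ is regular, then with probability at least $0.99$, Algorithm 3.3 returns an estimate within $\varepsilon$ of $\mathrm{val}(\mathcal I)$, and a rule of value at least $\mathrm{val}(\mathcal I)-\varepsilon$. It makes $O(1)$ calls to $\varphi$, and takes $(\log n)^{O(1)}$ additional time.*

*Proof.* Regard an edge, together with its indices and features, as one sample. A rule $C$ defines a $\{0,1\}$-valued function of the sample, with mean $\mathrm{val}(F_C)$.

On $2M$ samples, this function is determined by the signs of at most $2Mq^2$ linear forms in $C\in\mathbb R^{TK}$. These forms have $O(Mq^2)^{TK}$ sign patterns. By Fact 2.4, if $M$ is large enough, then with probability at least $0.99$ all empirical values are within $\varepsilon/4$ of the true ones. Lemma 3.2 now gives both guarantees.

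To find the best rule, we try each of the constantly many sign patterns and test its feasibility by linear programming. ∎

## 4 Algorithms for Expanding Instances

It remains to construct regular feature maps of constant dimension. We say that a map *has cost $n^{\alpha+o(1)}$* if it can be both set up and evaluated in that time.

### 4.1 Features from collisions

Consider the following walk on $\Omega$. From $(u,a)$, choose a uniform neighbor $v$ and a uniform label $b$. Move to $(v,b)$ if $P_{uv}(a,b)=1$, and die otherwise. The transition matrix of this walk is $B$.

Fix parameters $j=O(\log n)$, $m$ and $K$. Run $m$ independent walks of length $j$ from $\omega$. Let $X_\omega\in\mathbb R^\Omega$ be the average of the indicator vectors of their endpoints, where a dead walk contributes zero. With $b_\omega=B^je_\omega$, we have
$$\mathbb EX_\omega=b_\omega,\qquad \operatorname{Cov}(X_\omega)\preceq\frac1m\operatorname{diag}(b_\omega),\qquad \sum_\omega b_\omega(z)\le1\ \text{ for all }z. \tag{1}$$

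To set up the *collision map*, draw independent uniform anchors $s_1,\dots,s_K\in\Omega$. For each $i$, store an independent copy $Y_i$ of $X_{s_i}$. To evaluate the map at $\omega$, draw a fresh $X_\omega$ and output
$$\varphi_i(\omega)=\langle X_\omega,Y_i\rangle,\qquad i\in[K].$$
Both operations take time $Km\,(\log n)^{O(1)}$.

Throughout this section, $\gamma=\tau^{2j}$. A target $\psi$ with eigenvalue $\beta$ satisfies $\psi=\beta^{-2j}B^{2j}\psi$, where $\beta^{-2j}\le1/\gamma$. Let $\Psi$ be the $N\times K$ matrix with columns $\Psi_i=B^{2j}\Pi e_{s_i}$. Let $\mathcal E=\sum_i\|\varphi_i-\Psi_i\|^2$, which depends only on the setup. For every $c$,
$$\|\langle c,\varphi\rangle-\Psi c\|^2\le\|c\|^2\,\mathcal E. \tag{2}$$

**Lemma 4.1.** *We have $\mathbb E\,\mathcal E\le K\Delta/N$, where*
$$\Delta=\frac{2\operatorname{tr}B^{2j}}m+\frac N{m^2}+\operatorname{tr}\big(B^{4j}(I-\Pi)\big).$$

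*Proof.* Given $s_i=s$, the variable $\varphi_i(\omega)$ has mean $B^{2j}(\omega,s)$. By independence and (1), its variance is at most
$$\frac1m\sum_zb_\omega(z)b_s(z)^2+\frac1m\sum_zb_s(z)b_\omega(z)^2+\frac1{m^2}\sum_zb_\omega(z)b_s(z).$$
Summing over $\omega$ and $s$ gives at most the first two terms of $\Delta$. The squared biases sum to $\|B^{2j}(I-\Pi)\|_F^2$, which is the third term. ∎

### 4.2 Graphs of bounded threshold rank

**Proposition 4.2.** *If $x<1/8$, one can construct a feature map of dimension $r'$ and cost $n^{1/2+4x+o(1)}$ that is regular with probability at least $0.9$.*

*Proof.* Take
$$j=\lceil t_0/2\rceil,\qquad K=\lceil\gamma^{-2}\log n\rceil,\qquad m=\lceil\sqrt N\gamma^{-2}\log n\rceil .$$
Our map is $\varphi'=R^{\mathsf T}\varphi$, where $R\in\{\pm1\}^{K\times r'}$ is uniform. Since $1/\gamma=O(N^x)$, its cost is as claimed.

Lemma 2.1 gives $\operatorname{tr}B^{2j}=O(1)$, so the last term of $\Delta$ is $O(\sigma^{2j})$. Also $\sigma\le3\lambda^{4x}=\tau^4/27$. It follows that $\Delta=O(\gamma^4/\log^2n)$. Averaging over $R$ gives $\mathbb E_R\sum_i\|\varphi'_i-(\Psi R)_i\|^2=r'\mathcal E$. Hence, with probability at least $0.99$,
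$$\sum_i\|\varphi'_i-(\Psi R)_i\|^2=O\Big(\frac{\gamma^2}{N\log n}\Big). \tag{3}$$

Call $s\in\Omega$ *covered* if $\Pi e_s=\sum_ic_i\Pi e_{s_i}$ for some $c$ with $\|c\|_1\le r$. Draw one more uniform point $s_{K+1}$. Among the vectors $\Pi e_{s_1},\dots,\Pi e_{s_{K+1}}$, choose a basis of their span with maximum volume, breaking ties uniformly. It has at most $r$ members. By Cramer's rule, each remaining vector is a combination of them with coefficients in $[-1,1]$. By symmetry, the index $K+1$ is chosen with probability at most $r/K$. So with probability at least $0.99$, at most $100rN/K$ points are uncovered.

Split a target as $\psi=\psi_0+\psi_1$, where $\psi_0$ is supported on the uncovered points and $\psi_1$ on the covered ones. Then
$$\psi=\beta^{-2j}B^{2j}\psi_0+\beta^{-2j}B^{2j}(I-\Pi)\psi_1+\beta^{-2j}B^{2j}\Pi\psi_1 .$$
The first term has $\ell_1$ norm at most $\gamma^{-1}\sqrt{100rN/K}=o(\sqrt N)$. The second has $\ell_2$ norm at most $(\sigma/\tau)^{2j}=o(1)$. The third equals $\Psi c$, for some $c$ with $\|c\|\le r\|\psi\|_1/\gamma\le r\sqrt N/\gamma$.

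Apply Lemma 2.5 to the row space of $\Psi$, which has dimension at most $r$. It gives $c'$ with $\Psi Rc'=\Psi c$ and $\|c'\|\le\|c\|$. By (3), $\|\langle c',\varphi'\rangle-\Psi c\|^2=O(1/\log n)$. Thus $\|\psi-\langle c',\varphi'\rangle\|_1=o(\sqrt N)$ for every target. ∎

Proposition 4.2 and Theorem 3.4 prove Theorem 1.3.

### 4.3 Expanders with few anchors

From now on, $k=1$. We first show that a constant number of anchors controls all of $U_\sigma$.

**Lemma 4.3.** *For a sufficiently large constant $K$, with probability at least $0.99$, every $w\in U_\sigma$ equals $\sum_ic_i\Pi e_{s_i}$ for some $c$ with $\|c\|\le\sqrt N\|w\|$.*

*Proof.* Let $w\in U_\sigma$ be a unit vector. The unit vector $w'=\operatorname{sign}(B)w$ satisfies $\langle w',Bw\rangle\ge\sigma$. Put $f=|w|+\frac\sigma2|w'|$, with absolute values taken entrywise. Then
$$\sigma^2\le f^{\mathsf T}\widehat Af\le\lambda\|f\|^2+\frac{\|f\|_1^2}N\le\frac{\sigma^2}4+\Big(\frac{\|w\|_1}{\sqrt N}+\frac\sigma2\Big)^2 .$$
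Hence $\|w\|_1/\sqrt N\ge\sigma/3=\sqrt\lambda$.

Let $a_s=\sqrt N\,\Pi e_s$ and $\bar a_s=a_s/\max\{1,\|a_s\|\}$. For uniform $s$, we have $\mathbb E\|a_s\|^2\le r$ and $\mathbb E|\langle a_s,w\rangle|\ge\sqrt\lambda$. By Cauchy–Schwarz, $\mathbb E\langle\bar a_s,w\rangle^2\ge\eta:=\lambda/(1+r)$.

The matrix $\frac1K\sum_i\bar a_{s_i}\bar a_{s_i}^{\mathsf T}$ has expected squared Frobenius distance at most $1/K$ from its mean. For $K=\lceil400/\eta^2\rceil$, the distance is therefore at most $\eta/2$ with probability at least $0.99$. In that case, $\sum_i\langle\Pi e_{s_i},w\rangle^2\ge K\eta/(2N)\ge1/N$ for all unit $w\in U_\sigma$. This is the required bound on the least singular value. ∎

**Proposition 4.4.** *If $x\le1/4$, one can construct a feature map of constant dimension and cost $n^{1/2+x/(2-4x)+o(1)}$ that is regular with probability at least $0.9$.*

*Proof.* Use the collision map, with $K$ as in Lemma 4.3 and
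$$j=\Big\lceil\frac{t_0}{4-8x}+\log\log n\Big\rceil,\qquad m=\lceil\sqrt N\gamma^{-1}\log n\rceil .$$
Since $\gamma\ge\lambda^{2jx}\ge N^{-x/(2-4x)-o(1)}$, the cost is as claimed.

Applying Lemma 4.3 to $\beta^{-2j}\psi$ shows that every target equals $\Psi c$, for some $c$ with $\|c\|\le\sqrt N/\gamma$. By (2), Lemma 4.1 and Markov's inequality, it suffices to prove that $\Delta=o(\gamma^2)$. We check its three terms in order.

- We have $\gamma\sqrt N\ge1$ and $N\lambda^{2j}/\gamma\le N\lambda^{2j(1-x)}\le\sqrt N$. Hence $\operatorname{tr}B^{2j}=O(1+N\lambda^{2j})=O(\gamma\sqrt N)$, and the first term is $O(\gamma^2/\log n)$.
- The second term is at most $\gamma^2/\log^2n$.
- Let $p=2\lceil t_0/2\rceil\le4j$. Then $\operatorname{tr}B^p=O(1)$ and $\sigma^{-p}=O(\sqrt N)$. So the third term is
$$O(\sigma^{4j-p})=O\big(\gamma^2\sqrt N(\sigma/\tau)^{4j}\big)=O\big(\gamma^2\sqrt N\lambda^{(2-4x)j}\big)=o(\gamma^2).\qquad∎$$

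### 4.4 Expanders up to the threshold

**Proposition 4.5.** *If $x<1/2$, one can construct a feature map of dimension $r'$ and cost $n^{1/2+x+o(1)}$ that is regular with probability at least $0.9$.*

*Proof.* Start from the collision map with
$$j=\lceil t_0/4\rceil,\qquad m=\lceil\sqrt N\rceil,\qquad K=\lceil\gamma^{-2}\log^4n\rceil .$$
Here $\gamma^{-2}=O(N^x)$, and both $1/m$ and $\sigma^{4j}$ are $o(\gamma^2)$. By Lemma 2.1, the diagonal entries of $B^{2j}$ are $O(N^{-1/2})$, and those of $B^{4j}$ are $O(1/N)$. Put $S=B^{2j}+I/m$. Using (1), for every $s$,
$$\sum_\omega\mathbb EX_\omega X_\omega^{\mathsf T}\preceq S,\qquad \mathbb E\,X_s^{\mathsf T}SX_s\le b_s^{\mathsf T}Sb_s+\frac1m\max_zS(z,z)=O(1/N). \tag{4}$$

**Approximating the targets.** For a target $\psi$, let $c_i=\frac NK\beta^{-2j}\psi(s_i)$ and $v=\sum_ic_iY_i$. Then $\langle c,\varphi(\omega)\rangle=\langle X_\omega,v\rangle$, so (1) gives
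$$\|\langle c,\varphi\rangle-\psi\|^2\le\|B^jv-\psi\|^2+\|v\|^2/m .$$
The vector $v$ is a sum of $K$ independent terms, and $\mathbb Ev=\beta^{-j}\psi$. By (4) and $\mathbb E\psi(s_i)^2=1/N$, the expectation of the right side is
$$\mathbb E\,(v-\mathbb Ev)^{\mathsf T}S(v-\mathbb Ev)+\frac{\beta^{-2j}}m=O\Big(\frac1{K\gamma^2}+\frac1{\gamma m}\Big)=o(1).$$
Also $\mathbb E\|c\|^2\le N/(K\gamma^2)$. So with probability at least $0.99$, all targets satisfy
$$\|\langle c,\varphi\rangle-\psi\|=o(1),\qquad\|c\|^2=O\big(N/(K\gamma^2)\big). \tag{5}$$

**The features are nearly of rank $r$.** Let $g=(N/\sqrt K)\,\varphi(\omega)$ for a uniform $\omega$, and let $Y$ be the matrix with columns $Y_i$. Given the setup, (4) shows that
$$\mathbb E\,gg^{\mathsf T}\preceq\frac NKY^{\mathsf T}SY .$$
By (4) again, the right side has trace $O(1)$ with probability at least $0.99$.

Write $S=B^{2j}\Pi+H^2$, where $H=(B^{2j}(I-\Pi)+I/m)^{1/2}$. Given $s_i$, the vector $HY_i$ is an average of $m$ independent vectors of norm $O(N^{-1/4})$, and $\mathbb E\|HY_i\|^2=O(1/N)$. By the bounded differences inequality, with probability $1-o(1)$ all $i$ satisfy $\|HY_i\|^2=O((\log n)/N)$. Moreover,
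$$\big\|\mathbb E\,HY_iY_i^{\mathsf T}H\big\|\le\frac{\|HSH\|}N\le\frac{(\sigma^{2j}+1/m)^2+2/m}N=o(\gamma^2/N).$$
Apply Fact 2.3 to the matrices $HY_iY_i^{\mathsf T}H$, replacing each by zero when its norm bound fails. With probability $1-o(1)$,
$$\frac NK\|HY\|^2=o(\gamma^2)+O\Big(\frac{\log^2n}K\Big)=o(\gamma^2).$$
Since $B^{2j}\Pi$ has rank at most $r$, the $(r+1)$-st eigenvalue of $\mathbb E\,gg^{\mathsf T}$ is $o(\gamma^2)$.

**Estimating the second moments.** Call an evaluation *good* if $\|g\|^2\le\log n$. This fails with probability $O(1/\log n)$. Let $\bar g=g$ for good evaluations and $\bar g=0$ otherwise, and let $\Sigma=\mathbb E\,\bar g\bar g^{\mathsf T}$.

Draw $K$ independent copies of $\bar g$, and let $\widehat\Sigma$ be the average of their outer products. Put $\zeta=\gamma^2/\log n$. After conjugation by $(\Sigma+\zeta I)^{-1/2}$, the summands $\bar g\bar g^{\mathsf T}/K$ satisfy Fact 2.3 with $b=1/\log^2n$ and $\mu=1$. So with probability $1-o(1)$,
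$$\tfrac12(\Sigma+\zeta I)\preceq\widehat\Sigma+\zeta I\preceq\tfrac32(\Sigma+\zeta I). \tag{6}$$
In particular, the $(r+1)$-st eigenvalue $\nu$ of $\widehat\Sigma$ is $o(\gamma^2)$.

**Compression.** Let $h=\lceil2\log n\rceil$, and let $R\in\{\pm1\}^{K\times r'}$ be uniform. Our final map is $\varphi'=(\widehat\Sigma^hR)^{\mathsf T}\varphi$ on good evaluations, and $\varphi'=0$ otherwise. Let $P$ be the orthogonal projection onto the column span of $\widehat\Sigma^hR$.

Apply Lemma 2.5 to the span of the top $r$ eigenvectors of $\widehat\Sigma$. Let $u$ be a unit eigenvector with eigenvalue $\nu'>3\nu$. The lemma gives $Rc'=u+u'$, where $u'$ is orthogonal to that span and $\|u'\|\le\sqrt{Kr'}$. Multiplying by $(\widehat\Sigma/\nu')^h$ shows that $\|(I-P)u\|\le3^{-h}\sqrt{Kr'}\le1/n$. Therefore
$$\|(I-P)\widehat\Sigma(I-P)\|\le3\nu+n^{-2}\operatorname{tr}\widehat\Sigma=o(\gamma^2).$$
By (6), $\|(I-P)\Sigma(I-P)\|$ is also $o(\gamma^2)$.

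Now let $\psi$ and $c$ be as in (5). Some linear function of $\varphi'$ equals $\mathbf 1_{\rm good}\langle Pc,\varphi\rangle$. We have
$$\big\|\mathbf 1_{\rm good}\langle c-Pc,\varphi\rangle\big\|^2=\frac KN\,c^{\mathsf T}(I-P)\Sigma(I-P)c=o(1).$$
By Cauchy–Schwarz, $\|(1-\mathbf 1_{\rm good})\psi\|_1=O(\sqrt{N/\log n})$. Together with (5), these bounds show that $\psi$ is within $\ell_1$ distance $o(\sqrt N)$ of a linear function of $\varphi'$.

**Running time.** Store the anchor walks in a dictionary indexed by endpoint. Up to logarithmic factors, an evaluation of $\varphi$ then takes time $m+K$, plus the number of collisions. By (1), this number has expectation at most $Km^2/N=O(K)$. Multiplying a vector by $\widehat\Sigma$, using the sampled vectors, takes $O(K^2)$ operations. Since $K=O(m)$, the expected setup time is $Km(\log n)^{O(1)}\le n^{1/2+x+o(1)}$. Stopping at 100 times this bound adds at most $0.01$ to the failure probability. ∎

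Propositions 4.4 and 4.5, together with Theorem 3.4, prove Theorem 1.1.

## 5 Lower Bounds for Expanding Instances

In this section $d\ge3$ is constant and $n$ is even. Draw a $d$-regular multigraph from the configuration model, by matching $dn$ half-edges uniformly. Each edge $uv$ carries a sign $s_{uv}$, representing the constraint $z_uz_v=s_{uv}$ on $z\in\{\pm1\}^n$. In the *null* model, the signs are independent and uniform. In the *planted* model, $z$ is uniform, and each sign independently equals $z_uz_v$ with probability $(1+\rho)/2$.

**Proposition 5.1.** *Let $\rho\in(0,1)$ and $\theta\in(1/2,1)$ satisfy $(d-1)^{\theta-1}>\rho^2$, and let $\alpha<1/(2\theta)$. For any deterministic algorithm making $Q=\lfloor n^\alpha\rfloor$ queries, the joint laws of the graph and the answers in the two models are at total variation distance $o(1)$.*

We may let each query also reveal the matched half-edge, and assume that each query reveals a new edge. Let step $t$ query a half-edge at $u_t$, and reveal the other endpoint $v_t$ and the sign $s_t$. A vertex is *seen* once it has been queried or returned.

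Step $t$ and its edge form a *collision* if $v_t$ was already seen. Otherwise the edge is a *tree edge*, and $v_t$ becomes a child of $u_t$. The tree edges form a rooted forest on at most $2Q$ vertices.

All probabilities below refer to the null model. Given the past, each vertex is $v_t$ with probability at most $2/n$, and $s_t$ is an independent uniform sign. Each vertex is $u_t$ for at most $d$ values of $t$. The likelihood ratio of the planted model to the null model is
$$L=\mathop{\mathbb E}_z\prod_{t\le Q}(1+\rho s_tz_{u_t}z_{v_t}).$$
The total variation distance is $\mathbb E(1-L)_+$, so it suffices to prove that $L\to1$ in probability.

Put
$$\pi=(d-1)^{\theta-1}<1,\qquad\kappa=\sqrt\pi/\rho>1,\qquad h=\lceil8\log n/\log\kappa\rceil,\qquad\Lambda=\kappa h .$$
Give each tree edge weight $\kappa\rho^2=\pi/\kappa$, and each collision weight $\Lambda$. The weight of a set of edges is the product of their weights. Let $\mathcal C$ be the total weight of all revealed cycles, including loops and pairs of parallel edges.

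### 5.1 From likelihood ratios to cycles

**Lemma 5.2.** *With probability $1-o(1)$, we have $|L-1|^2\le e^{\mathcal C}-1$.*

*Proof.* For $S\subseteq[n]$, define
$$L_t(S)=\mathop{\mathbb E}_z\Big[\prod_{u\in S}z_u\prod_{i\le t}(1+\rho s_iz_{u_i}z_{v_i})\Big].$$
Let $Z_t(S)$ be the total weight of the subsets of the first $t$ edges whose odd-degree vertices are exactly $S$. Write $S'=S\triangle\{u_t\}\triangle\{v_t\}$, and let $w_t$ be the weight of edge $t$. Then
$$L_t(S)=L_{t-1}(S)+\rho s_tL_{t-1}(S'),\qquad Z_t(S)=Z_{t-1}(S)+w_tZ_{t-1}(S').$$
Note that $L_t(S)=0$ whenever $Z_t(S)=0$. Let $R_t(S)=|L_t(S)|/\sqrt{Z_t(S)}$, with $0/0=0$. We claim that
$$\mathop{\mathbb E}_{s_t}R_t(S)^h\le R_{t-1}(S)^h+n^{-4}R_{t-1}(S')^h. \tag{7}$$

At a tree step, exactly one of $S,S'$ contains the new vertex $v_t$, and $Z_{t-1}$ vanishes on that set. So $R_t(S)$ equals either $R_{t-1}(S)$ or $\kappa^{-1/2}R_{t-1}(S')$. Since $\kappa^{-h/2}\le n^{-4}$, (7) follows.

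At a collision, we use the two-point inequality $\mathbb E_s|a+sb|^h\le(a^2+(h-1)b^2)^{h/2}$ [Bon70]. It gives
$$\mathop{\mathbb E}_{s_t}|L_t(S)|^h\le\Big(R_{t-1}(S)^2\,Z_{t-1}(S)+\kappa^{-1}R_{t-1}(S')^2\,\Lambda Z_{t-1}(S')\Big)^{h/2}.$$
The expression in parentheses is at most $Z_t(S)\max\{R_{t-1}(S)^2,\ \kappa^{-1}R_{t-1}(S')^2\}$, which again gives (7).

For fixed $S$, the set $S'$ takes at most $n^2$ values. Summing over them, (7) shows that $\max_S\mathbb ER_t(S)^h\le(1+n^{-2})^t\le2$.

Finally, let $R_t^*=|L_t(\emptyset)-1|/\sqrt{Z_t(\emptyset)-1}$. It starts at zero and does not change at tree steps. At collisions, the same calculation gives (7) with $S=\emptyset$ and $R^*$ in place of $R(\emptyset)$. Hence $\mathbb E(R_Q^*)^h\le2Q/n^2$, and $R^*_Q\le1$ with probability $1-o(1)$. Every even subgraph is an edge-disjoint union of cycles, so $Z_Q(\emptyset)\le e^{\mathcal C}$. ∎

### 5.2 Counting paths and cycles

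Paths below are oriented, have no repeated vertex, and may consist of a single seen vertex. We first show that collisions are spread out. Let $D=\lceil\sqrt{\log n}\rceil$.

**Lemma 5.3.** *There is a constant $i_0$ such that, with probability $1-o(1)$, every revealed path with at most $D$ edges contains fewer than $i_0$ collisions.*

*Proof.* At a given moment, call a vertex *$i$-crowded* if it lies on a revealed path with at most $D$ edges and at least $2^i-1$ collisions. Let $C_i$ be the final number of such vertices, so that $C_0\le2Q$. Call a collision *$i$-special* if one of its endpoints was $i$-crowded just before it was revealed. Considering its two endpoints separately, the expected number of $i$-special collisions is at most $(4d+2)(Q/n)\,\mathbb EC_i$.

Take a path witnessing that a vertex is $(i+1)$-crowded, and trim it so that it begins and ends with a collision. Its most recently revealed edge cannot be a tree edge, since both endpoints of such an edge would lie on earlier edges. So that edge is a collision. Removing it leaves two earlier paths, one of which has at least $2^i-1$ collisions. The edge is therefore $i$-special.

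Thus every $(i+1)$-crowded vertex is within distance $D$ of an $i$-special collision, and
$$\mathbb EC_{i+1}\le2d^{D+1}(4d+2)\frac Qn\,\mathbb EC_i\le n^{\alpha-1+o(1)}\,\mathbb EC_i .$$
Since $\alpha<1$, we have $\mathbb EC_i=o(1)$ for some constant $i$. ∎

**Lemma 5.4.** *With probability $1-o(1)$, the total weight of all revealed paths is at most $Q^{2\theta}(\log n)^{O(1)}$.*

*Proof.* For a seen vertex $u$, let $g(u)\in\mathbb R^n$ have entry $\pi^i$ at the $i$-th ancestor of $u$, for each $i\ge0$, and zeros elsewhere. This vector is determined when $u$ is first seen, and $\|g(u)\|=O(1)$. If $u$ and $v$ are joined by a forest path of length $\ell$, then $\langle g(u),g(v)\rangle\ge\pi^\ell$.

Let $\Phi$ be the matrix with columns $g(u)$. At most $2\min\{Q,(d-1)^i\}$ vertices share an $i$-th ancestor. Splitting $\Phi$ according to $i$, and summing two geometric series, gives
$$\|\Phi\|\le\sum_{i\ge0}\pi^i\sqrt{2\min\{Q,(d-1)^i\}}=O(Q^{\theta-1/2}).$$
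In particular, $\bar g=\sum_ug(u)$ satisfies $\|\bar g\|^2=O(Q^{2\theta})$.

With sums ranging over collisions, define
$$\Gamma=\sum_t\big(g(u_t)g(u_t)^{\mathsf T}+g(v_t)g(v_t)^{\mathsf T}\big),\qquad W=\sum_t\big(g(u_t)g(v_t)^{\mathsf T}+g(v_t)g(u_t)^{\mathsf T}\big).$$
The conditional expectations of the increments of $\Gamma$ sum to at most $(4d+2)(Q/n)\Phi\Phi^{\mathsf T}$ in the semidefinite order. This matrix has norm $O(Q^{2\theta}/n)=o(1)$. Since $-\Gamma\preceq W\preceq\Gamma$, Fact 2.3 gives $\|W\|\le\log^2n$ with probability $1-o(1)$.

A path is determined by its endpoints and its sequence of oriented collisions. Writing $\ell$ for the number of tree edges in a path, we get
$$\sum_{\text{paths with }i\text{ collisions}}\pi^{\ell}\ \le\ \bar g^{\mathsf T}W^i\bar g\ \le\ O(Q^{2\theta})\log^{2i}n . \tag{8}$$

Cutting a path into pieces with at most $D$ edges, Lemma 5.3 gives $i\le i_0(1+(i+\ell)/D)$. Hence $i\le2i_0(1+\ell/D)$ for large $n$. Put $\Lambda'=2\Lambda\log^2n$. Since $\log\Lambda'=o(D)$, we have $(\Lambda')^i\le(\Lambda')^{2i_0}\kappa^\ell$ for large $n$. The weight of the path is therefore
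$$\pi^\ell\kappa^{-\ell}\Lambda^i\le(\Lambda')^{2i_0}\,\pi^\ell\,(2\log^2n)^{-i}.$$
Summing over $i$ using (8) proves the lemma. ∎

*Proof of Proposition 5.1.* Let $\mathcal P$ be the bound in Lemma 5.4. Let $p_t$ be the total weight of the paths starting at $u_t$, just before the $t$-th answer. With probability $1-o(1)$, we have $\sum_tp_t\le d\mathcal P$.

Only collisions close cycles. Given the past, the cycles closed at step $t$ therefore have expected weight at most $2\Lambda p_t/n$. Consider the steps $t$ with $\sum_{i\le t}p_i\le d\mathcal P$, a condition determined by the past. The cycles closed in these steps have expected total weight at most $2\Lambda d\mathcal P/n=o(1)$, because $2\theta\alpha<1$. With probability $1-o(1)$, these are all the steps.

Thus $\mathcal C\to0$ in probability, and Lemma 5.2 gives $L\to1$ in probability. ∎

### 5.3 Instantiating the lower bound

*Proof of Theorem 1.4.* Take $d=\lceil4/\lambda^2\rceil$ and $\rho=6\varepsilon$. We have $0<y<1$ and $\frac12+\frac y{2-2y}=\frac1{2(1-y)}$. So we can choose $\theta$ with $\max\{1/2,1-y\}<\theta<1$ and $\alpha<1/(2\theta)$. Then
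$$(d-1)^{\theta-1}>(4/\lambda^2)^{-y}=\rho^2,$$
and Proposition 5.1 applies.

The graph has the same law in both models, and it is simple with probability bounded away from zero [Bol80]. Conditioning on simplicity therefore keeps the total variation distance $o(1)$. The graph is then a uniform simple $d$-regular graph. By Friedman's theorem [Fri08], with probability $1-o(1)$ its second normalized eigenvalue is at most $(2\sqrt{d-1}+o(1))/d<\lambda$.

In the null model, Hoeffding's inequality shows that a fixed assignment has value above $1/2+d^{-1/2}$ with probability at most $e^{-n}$. By a union bound, the optimum is at most $1/2+\varepsilon/2$ with probability $1-o(1)$. In the planted model, the optimum is at least $1/2+3\varepsilon-o(1)$ with probability $1-o(1)$.

An estimate within $\varepsilon$, correct with probability $2/3$, would thus distinguish the two models with advantage $1/3-o(1)$. Fixing the algorithm's coins contradicts Proposition 5.1. ∎

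## References

- [ABS15] S. Arora, B. Barak, D. Steurer. Subexponential algorithms for unique games and related problems. *J. ACM*, 2015.
- [AFKK03] N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. *JCSS*, 2003.
- [AHRS25] P. Anderson, S. B. Hopkins, A. Rajaraman, D. Steurer. Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499.
- [AKK+08] S. Arora, S. Khot, A. Kolla, D. Steurer, M. Tulsiani, N. Vishnoi. Unique games on expanding constraint graphs are easy. *STOC*, 2008.
- [BHSV25] R.-D. Buhai, Y. Hua, D. Steurer, A. Vári-Kakas. Finding colorings in one-sided expanders. arXiv:2508.02825.
- [Bol80] B. Bollobás. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *European J. Combin.*, 1980.
- [Bon70] A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier*, 1970.
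- [BOT02] A. Bogdanov, K. Obata, L. Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. *FOCS*, 2002.
- [BRS11] B. Barak, P. Raghavendra, D. Steurer. Rounding semidefinite programming hierarchies via global correlation. *FOCS*, 2011.
- [CKK+18] A. Chiplunkar, M. Kapralov, S. Khanna, A. Mousavifar, Y. Peres. Testing graph clusterability: algorithms and lower bounds. *FOCS*, 2018.
- [Fei25] Y. Fei. Unbounded-width CSPs are untestable in a sublinear number of queries. Preprint, 2025.
- [FK99] A. Frieze, R. Kannan. Quick approximation to matrices and applications. *Combinatorica*, 1999.
- [Fri08] J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Memoirs AMS*, 2008.
- [GGR98] O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. *J. ACM*, 1998.
- [GKL+21] G. Gluch, M. Kapralov, S. Lattanzi, A. Mousavifar, C. Sohler. Spectral clustering oracles in sublinear time. *SODA*, 2021.
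- [GR99] O. Goldreich, D. Ron. A sublinear bipartiteness tester for bounded degree graphs. *Combinatorica*, 1999.
- [GR00] O. Goldreich, D. Ron. On testing expansion in bounded-degree graphs. ECCC TR00-020.
- [GS11] V. Guruswami, A. K. Sinop. Lasserre hierarchy, higher eigenvalues, and approximation schemes for graph partitioning and quadratic integer programming with PSD objectives. *FOCS*, 2011.
- [GT01] S. Goreinov, E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. *Contemp. Math.*, 2001.
- [HMT11] N. Halko, P.-G. Martinsson, J. A. Tropp. Finding structure with randomness. *SIAM Review*, 2011.
- [Kol11] A. Kolla. Spectral algorithms for unique games. *Computational Complexity*, 2011.
- [MNS15] E. Mossel, J. Neeman, A. Sly. Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields*, 2015.
- [OGT15] S. Oveis Gharan, L. Trevisan. A new regularity lemma and faster approximation algorithms for low threshold rank graphs. *Theory of Computing*, 2015.
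- [PY23] P. Peng, Y. Yoshida. Sublinear-time algorithms for Max Cut, Max E2Lin(q), and Unique Label Cover on expanders. *SODA*, 2023. arXiv:2210.12601.
- [ST25] S. Srivastava, M. Tulsiani. List decoding expander-based codes up to capacity in near-linear time. arXiv:2504.20333.
- [Tro11] J. A. Tropp. Freedman's inequality for matrix martingales. *Electron. Commun. Probab.* 16, 2011.
- [TTV09] L. Trevisan, M. Tulsiani, S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. *CCC*, 2009.
- [VC71] V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.*, 1971.
- [WX26] M. Wan, L. Xu. The $\kappa\rho^2=1$ threshold: noise breaks the birthday scale. arXiv:2612.04105.
- [Yos11] Y. Yoshida. Lower bounds on query complexity for testing bounded-degree CSPs. *CCC*, 2011.
- [Yos26a] Y. Yoshida. Tolerant testing for bipartiteness and unique games. arXiv:2605.17760.
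- [Yos26b] Y. Yoshida. Bounded-width CSPs are testable with sublinear queries in the bounded-degree model. arXiv:2612.05371.
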